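\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\kk}{\mathbf k}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\qb}[3]{\begin{bmatrix}{#1}\\{#2}\end{bmatrix}_{#3}}
\DeclareMathOperator\dr{dr}

\title{Partitions with ranks in an arbitrary set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count partitions whose successive ranks lie in an arbitrary set $S$ of integers, according to area, number of parts, largest part, Durfee square and Durfee rectangle. This problem was left open by Corteel, Elizalde and Savage, who treated half-lines. For every arithmetic progression and every bounding rectangle we express the answer through $q$-binomial coefficients, and for odd ranks we deduce an analogue of the Andrews--Bressoud theorem. For every nonempty $S$ we show that, apart from a parity obstruction, there are $\exp(2\sqrt{A_SN}+o(\sqrt N))$ such partitions of $N$, where $A_S$ is an explicit integral. The error term is best possible in this generality. When $S$ is finite or periodic, we prove an asymptotic formula of Hardy--Ramanujan type with explicit constants.
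\end{abstract}

\section{Introduction}

The subject of this paper is the enumeration of partitions whose successive ranks are confined to a set $S\subseteq\Z$, with no assumption on $S$. Corteel, Elizalde and Savage~\cite{CES} found refined formulas when $S$ is a half-line, and for some sets with at most two elements. They left the general case open, pointing out in their last section that they had no method for keeping track of the area, even without a bounding box.

The known formulas for half-lines and intervals are forms of the reflection principle, which needs $S$ to have no gaps. We sum over the sequence of ranks instead. This gives a product of transfer matrices indexed by $S$. The product can be evaluated when $S$ is an arithmetic progression, and its behavior near $q=1$ yields the asymptotic number of partitions for every $S$.

\subsection{Background and Notation}

We follow the notation of~\cite{CES}. A partition $\la$ has area $|\la|$, conjugate $\la'$, largest part $\la_1$, and $\la_1'$ parts. Its Durfee square has side $d(\la)=\max\{i:\la_i\ge i\}$, and its Durfee rectangle has height $\dr(\la)=\max\{i:\la_i\ge i+1\}$, where $\max\emptyset=0$. Its successive ranks are $r_i(\la)=\la_i-\la_i'$ for $1\le i\le d(\la)$.

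Write $\R^S$ for the set of partitions with all ranks in $S$, and $\P^S$ for the set of partitions with all parts in $S$. A subscript $m,n$ imposes $\la'_1\le m$ and $\la_1\le n$, and an argument $N$ imposes $|\la|=N$. For $d\ge1$, let
\[
f^S_d(m,n)=\sum_{\la\in\R^S_{m,n},\ d(\la)=d}q^{|\la|},
\]
which is $0$ if $m$ or $n$ is negative, and let $f^S_d(q)$ be its limit as $m,n\to\infty$. We call $S$ \emph{periodic} if $S+p=S$ for some $p\ge1$.

As usual, $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$, and $\qb nkq=0$ unless $0\le k\le n$. For an integer $\delta$, put $\delta^\pm=\max(\pm\delta,0)$.

\subsection{Main Enumerative Results}

Define
\[
\kappa_i(\delta)=x^{\delta^-}y^{\delta^+}q^{i|\delta|},\qquad
K_i=\bigl(\kappa_i(s-s')\bigr)_{s,s'\in S},\qquad
\kk_i=\bigl(\kappa_i(s)\bigr)_{s\in S},
\]
and let $\one$ be the column vector of ones. If $S$ has period $p$, the \emph{reduced} versions of $K_i$ and $\kk_i$ are indexed by $S\cap[0,p)$, and have $\kappa_i(\delta)$ replaced by $\bar\kappa_i(\delta)=\sum_{j\in\Z}\kappa_i(\delta+jp)$.

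\begin{theorem}\label{thm:general}
Let $S\subseteq\Z$, $d\ge1$ and $m,n\ge0$.
\begin{enumerate}[(a)]
\item We have
\[
\sum_{\la\in\R^S,\ d(\la)=d}x^{\la_1'}y^{\la_1}q^{|\la|}
=\frac{(xy)^dq^{d^2}}{(xyq^2;q^2)_d}\;\one^TK_1K_2\cdots K_{d-1}\kk_d .
\]
If $S$ is periodic, the same formula holds with the reduced matrices and vectors.
\item With $s_{d+1}=0$ and $\delta_i=s_i-s_{i+1}$,
\[
f_d^S(m,n)=\sum_{(s_1,\dots,s_d)\in S^d}q^{d^2+\sum_i i|\delta_i|}
\qb{\min\bigl(m-\sum_i\delta_i^-,\ n-\sum_i\delta_i^+\bigr)}{d}{q^2}.
\]
\item The joint distribution of the Durfee square and rectangle is
\[
\sum_{\la\in\R^S_{m,n}}t^{d(\la)}z^{\dr(\la)}q^{|\la|}
=1+\sum_{d\ge1}t^dz^{d-1}\Bigl(f^S_d(m,n)+(z-1)q^df_d^{S-1}(m,n-1)\Bigr).
\]
\end{enumerate}
\end{theorem}

The proof is short. It starts from the description of the partitions with one given rank vector, which is due to Gupta~\cite{Gupta} and to Nolan, Savage and Wilf~\cite{NSW}. The remaining theorems show what can be extracted from this point of view.

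For arithmetic progressions, the sum over $S^d$ can be replaced by a bounded number of summations. Let $B_d^{u,v}(m,n;q)$ be the sum of $q^{|\alpha|+|\beta|}$ over all pairs of integer sequences
\[
n\ge\alpha_1\ge\dots\ge\alpha_d\ge0,\qquad m\ge\beta_1\ge\dots\ge\beta_d\ge0,\qquad u\le\alpha_i-\beta_i\le v\ \text{ for all }i.
\]
This polynomial is known to be a single alternating sum of products of two $q$-binomial coefficients~\cite{Burge,GK,KM}. We give the formula for all values of the parameters in Section~\ref{sec:interval}.

\begin{theorem}\label{thm:AP}
Let $a,d\ge1$, $m,n\ge0$ and $S=\{u,u+a,u+2a,\dots,v\}$. Then
\[
f_d^S(m,n)=q^{d^2}\sum_{\substack{0\le e,e'<a\\ e-e'\equiv u\bmod a}}\ \sum_{\ell\ge0}
q^{d(e+e')}\,T_{d,\ell}\;
B_d^{u',v'}\!\left(\Bigl\lfloor\frac{m-d-\ell-e'}a\Bigr\rfloor,\Bigl\lfloor\frac{n-d-\ell-e}a\Bigr\rfloor;q^a\right),
\]
where $u'=(u-e+e')/a$ and $v'=(v-e+e')/a$. Here $T_{1,\ell}$ is $1$ if $\ell=0$ and $0$ otherwise, and for $d\ge2$,
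\[
T_{d,\ell}=\sum_{j\ge0}(-1)^jq^{2\ell+aj(j-1)}\qb{d-1}{j}{q^{2a}}\qb{d-2+\ell-aj}{\ell-aj}{q^2}.
\]
\end{theorem}

Partitions in $\R^S_{m,n}$ have their ranks in $[-m,n]$, so infinite progressions are included. Together with Theorem~\ref{thm:general}(c), this covers the three enumeration theorems of Corteel, Elizalde and Savage \cite[Thms.\ 1.1, 1.4, 1.5]{CES}, where $a=1$ and there is no upper bound. It also covers the two-sided case $a=1$, which is due to Krattenthaler and Mohanty~\cite{KM}. No relation between $m$, $n$, $u$ and $v$ is required.

For intervals, the best-known result is the following theorem of Andrews and Bressoud.

\begin{theorem}[\cite{Andrews,Bressoud}]\label{thm:AB}
For $0<r<M/2$, we have $|\R^{[2-r,M-r-2]}(N)|=|\P^{\not\equiv0,\pm r\bmod M}(N)|$.
\end{theorem}

Theorem~\ref{thm:AP} gives a family of such identities for sets with gaps. Recall that an overpartition is a partition in which the first occurrence of each part may be overlined.

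\begin{theorem}\label{thm:odd}
Let $0<r<M/2$, and let $S$ be the set of odd integers in $[3-2r,\,2(M-r)-3]$. Then $|\R^S(2N)|$ is the number of overpartitions of $N$ in which no non-overlined part is congruent to $0$ or $\pm r$ modulo $M$.
\end{theorem}

The limiting case in which $S$ consists of all odd integers appears in recent work of Andrews and Ghosh Dastidar~\cite{AD}. Products of this type are familiar from overpartition analogues of Gordon's theorem, which Corteel and Mallet~\cite{CM} relate to successive ranks of overpartitions.

Our last two theorems need no formula of product type. Let $S$ be nonempty. For $\tau>0$, let $\rho(\tau)$ be the norm of the matrix $(e^{-\tau|s-s'|})_{s,s'\in S}$ as an operator on $\ell^2(S)$, and put
\[
\varphi(\tau)=\log\frac{\rho(\tau)}{e^{2\tau}-1},\qquad A=A_S=\int_0^{\xi}\varphi(\tau)\,d\tau,
\]
where $\xi$ is the unique zero of $\varphi$. If all elements of $S$ are odd, then all partitions in $\R^S$ have even area. In this case we put $\omega=2$, and otherwise $\omega=1$.

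\begin{theorem}\label{thm:growth}
For every nonempty $S\subseteq\Z$, as $N\to\infty$ through multiples of $\omega$,
\[
\log|\R^S(N)|=2\sqrt{A_SN}+o(\sqrt N).
\]
Moreover, for $\la$ uniformly distributed in $\R^S(N)$, the ratio $d(\la)/\sqrt N$ tends to $\xi/\sqrt{A_S}$ in probability.
\end{theorem}

No smaller error term holds for all $S$ (Proposition~\ref{prop:sharp}), but much more is true for finite and periodic sets. For these, let $K(\tau)$ and $\kk(\tau)$ be the finite matrix $K_i$ and vector $\kk_i$ (reduced, in the periodic case) at $x=y=1$ and $q^i=e^{-\tau}$. Then $\rho(\tau)$ is the Perron eigenvalue of $K(\tau)$. Let $\vv(\tau)$ be its positive unit eigenvector.

\begin{theorem}\label{thm:HR}
Let $S$ be nonempty, and either finite or periodic. Put
$C=\dfrac{e^{\xi}\;\vv(\xi)\cdot\kk(\xi)}{\rho(\xi)\sqrt{|\varphi'(\xi)|}}$.
As $N\to\infty$ through multiples of $\omega$,
\[
|\R^S(N)|\sim
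\begin{cases}
\dfrac{\omega\,C A^{1/4}}{\sqrt{2\pi}\,N^{3/4}}\;e^{2\sqrt{AN}}&\text{if $S$ is finite},\\[3ex]
\dfrac{\omega\,C\sqrt{pA}}{\sqrt8\,\pi N}\;e^{2\sqrt{AN}}&\text{if $S$ has period $p$}.
\end{cases}
\]
\end{theorem}

For $S=\Z$ we have $\xi=\log2$, $A=\pi^2/6$ and $C=1$. We then recover the Hardy--Ramanujan asymptotic formula, and the typical side $\frac{\sqrt6\log2}{\pi}\sqrt N$ of the Durfee square found in~\cite{CCS}.

\subsection{Structure of the Paper}

Section~\ref{sec:background} collects what we need about rank vectors and about ranks in an interval. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}, along with consequences for lattice paths and recurrences. Section~\ref{sec:AP} deals with arithmetic progressions and contains the proofs of Theorems~\ref{thm:AP} and~\ref{thm:odd}. In Section~\ref{sec:asymptotics} we prove Theorem~\ref{thm:HR}, deduce Theorem~\ref{thm:growth}, and find the sets of largest growth. Section~\ref{sec:final} lists the questions that we have not settled.

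\section{Background}\label{sec:background}

\subsection{Rank vectors}

Let $d(\la)=d\ge1$. Put $\alpha_i=\la_i-d$ and $\beta_i=\la_i'-d$ for $1\le i\le d$, and $\alpha_{d+1}=\beta_{d+1}=0$. This identifies the partitions with Durfee square of side $d$ with the pairs $(\alpha,\beta)$ of weakly decreasing sequences of $d$ nonnegative integers. We have $|\la|=d^2+|\alpha|+|\beta|$ and $r_i(\la)=\alpha_i-\beta_i$. Also, $\dr(\la)=d$ if $\alpha_d\ge1$, and $\dr(\la)=d-1$ otherwise.

The next lemma is the decomposition behind basis partitions~\cite{Gupta,NSW}, with the first row and column recorded.

\begin{lemma}\label{lem:basis}
Let $s_i=r_i(\la)$ and $c_i=\min(\alpha_i-\alpha_{i+1},\beta_i-\beta_{i+1})$. The map $\la\mapsto(s,c)$ is a bijection from the partitions with $d(\la)=d$ to $\Z^d\times\Z_{\ge0}^d$. With $s_{d+1}=0$ and $\delta_i=s_i-s_{i+1}$,
\[
\la_1=d+\sum_i(c_i+\delta_i^+),\qquad \la_1'=d+\sum_i(c_i+\delta_i^-),\qquad |\la|=d^2+\sum_i i\,(2c_i+|\delta_i|).
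\]
In particular, $(-1)^{|\la|}=\prod_i(-1)^{s_i+1}$.
\end{lemma}

\begin{proof}
The numbers $\alpha_i-\alpha_{i+1}$ and $\beta_i-\beta_{i+1}$ are arbitrary nonnegative integers. Their difference is $\delta_i$ and their minimum is $c_i$, so they equal $c_i+\delta_i^+$ and $c_i+\delta_i^-$. The three formulas follow by summation. For the sign, note that $\sum_i i\delta_i=\sum_is_i$.
\end{proof}

\subsection{Ranks in an interval}\label{sec:interval}

We omit $q$ from the notation $B_d^{u,v}(m,n;q)$. This polynomial is $0$ if $m<0$ or $n<0$, and we set $B^{u,v}_0(m,n)=1$ for $m,n\ge0$. Let $b_j(n)=\qb{n+j}{j}{q}$, and define
\[
L=v-u+2,\qquad E_j=\frac{Lj^2-(-1)^j(u+v)j}{2},\qquad
h_j=\begin{cases}jL/2&\text{if $j$ is even},\\ (jL+u+v)/2&\text{if $j$ is odd}.\end{cases}
\]
The following formula is known \cite{Burge,GK,KM}; see also~\cite{ABBBFV}. We include a proof because we need the extreme values of the parameters.

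\begin{lemma}\label{lem:interval}
Suppose that $u\le1$, $v\ge-1$ and $u\le v+1$. For $d,m,n\ge0$ with $u-1\le n-m\le v+1$,
\[
B_d^{u,v}(m,n)=\sum_{j\in\Z}(-1)^jq^{E_j}\,b_{d+j}(n-h_j)\,b_{d-j}(m+h_j).
\]
\end{lemma}

\begin{proof}
We have $h_j\ge v+1\ge0$ for $j\ge1$, and $h_j\le u-1\le0$ for $j\le-1$. Hence both sides vanish at the points of the strip $u-1\le n-m\le v+1$ where $m=-1$ or $n=-1$. For $d=0$ and $m,n\ge0$, both sides are $1$.

Let $\nabla_m$ and $\nabla_n$ denote backward differences. For $d\ge1$ and $m,n\ge0$, considering $\alpha_1$ and $\beta_1$ gives
\begin{align*}
\nabla_nB_d&=0&&\text{if }n-m=v+1,\\
\nabla_mB_d&=0&&\text{if }n-m=u-1,\\
\nabla_m\nabla_nB_d&=q^{m+n}B_{d-1}&&\text{if }u\le n-m\le v.
\end{align*}
These relations determine $B_d$ on the strip, by induction on $d$ and $m+n$. We check them for the right-hand side.

The identity $\nabla_nb_j(n)=q^nb_{j-1}(n)$ holds for all integers $j,n$ except $j=n=0$. In the first factor of a term, the exception would need $j=-d$ and $n=h_j\le u-1$, whereas $\nabla_n$ is applied only at points with $n\ge u$. The second factor is treated in the same way. So the third relation holds term by term. In the first relation the terms $j$ and $1-j$ cancel, because
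\[
h_j+h_{1-j}=v+1,\qquad E_j-h_j=E_{1-j}-h_{1-j}.
\]
In the second relation the terms $j$ and $-1-j$ cancel, because $h_j+h_{-1-j}=u-1$ and $E_j+h_j=E_{-1-j}+h_{-1-j}$.
\end{proof}

All other cases with $d\ge1$ and $u\le v$ reduce to this one. Subtracting a constant from $\alpha$ or from $\beta$ gives
\[
B_d^{u,v}(m,n)=q^{du}B_d^{0,v-u}(m,n-u)\ \text{ if }u>0,\qquad
B_d^{u,v}(m,n)=q^{-dv}B_d^{u-v,0}(m+v,n)\ \text{ if }v<0.
\]
Once $u\le0\le v$ and $m,n\ge0$, we may replace $(m,n)$ by $(\min(m,n-u),\min(n,m+v))$. This does not change $B_d^{u,v}$, and Lemma~\ref{lem:interval} applies to the new pair.

Letting $m,n\to\infty$ in the lemma, and changing $j$ to $-j$ in the odd terms, gives
\begin{equation}\label{eq:Binf}
B_d^{u,v}(\infty,\infty)=\sum_{j=-d}^{d}\frac{(-1)^jq^{(Lj^2-(u+v)j)/2}}{(q;q)_{d+j}(q;q)_{d-j}}.
\end{equation}

\section{Partitions with ranks in an arbitrary set}\label{sec:general}

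\subsection{Refined enumeration}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:basis}, the partitions with rank vector $s$ have generating function
\[
\frac{(xy)^dq^{d^2}}{(xyq^2;q^2)_d}\prod_{i=1}^d\kappa_i(s_i-s_{i+1}).
\]
Summing over $s\in S^d$ gives (a). Each power of $q$ arises only finitely often, so the sum makes sense when $S$ is infinite. If $S$ has period $p$, every $K_i$ is invariant under translation by $p$. The row vectors $\one^TK_1\cdots K_i$ are then periodic, and grouping the indices by residue class gives the reduced formula.

For (b), fix $s$. The conditions $\la_1'\le m$ and $\la_1\le n$ say that $\sum_ic_i\le J$, where
\[
J=\min\Bigl(m-\sum_i\delta_i^-,\ n-\sum_i\delta_i^+\Bigr)-d.
\]
The sum of $q^{2\sum_i ic_i}$ over these $c$ counts partitions in a $J\times d$ box in base $q^2$, so it equals $\qb{J+d}{d}{q^2}$.

For (c), subtract $1$ from every $\alpha_i$. This maps the partitions in $\R^S_{m,n}$ with $d(\la)=\dr(\la)=d$ bijectively to those in $\R^{S-1}_{m,n-1}$ with Durfee square of side $d$, and it lowers the area by $d$. All other partitions with $d(\la)=d$ have $\dr(\la)=d-1$.
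\end{proof}

It is shown in \cite[Sec.\ 3]{CES} that Foata's transformation maps $\R^S_{m,n}$ bijectively to the paths with $m$ up steps and $n$ down steps whose valleys all have heights in $-S-1$. It sends $d(\la)$ to the number of valleys and $|\la|$ to the major index. This gives the following.

\begin{corollary}
For any $H\subseteq\Z$, the paths with $m$ up steps, $n$ down steps and $d\ge1$ valleys, all at heights in $H$, are counted according to major index by $f_d^{-H-1}(m,n)$.
\end{corollary}

\begin{corollary}
Suppose that $S$ has $k$ elements, or is a union of $k$ residue classes modulo $p$. Then the series in Theorem~\ref{thm:general}(a) satisfy a nontrivial linear recurrence in $d$ of order at most $k$, whose coefficients are polynomials in $x,y,q,q^d$.
\end{corollary}

\begin{proof}
For $0\le j\le k$, the series with index $d+j$ is the product of the row vector
\[
\frac{(xy)^dq^{d^2}}{(xyq^2;q^2)_d}\,\one^TK_1\cdots K_{d-1}
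\]
with a column vector of length $k$ whose entries are fixed rational functions of $x,y,q$ and $X=q^d$. These $k+1$ column vectors are linearly dependent over $\mathbb Q(x,y,q,X)$.
\end{proof}

\subsection{Removing the bounding box}

Now let $x=y=1$. For a set of period $p$ and $0\le\delta\le p$, we have
\begin{equation}\label{eq:kbar}
\bar\kappa_i(\delta)=\frac{q^{i\delta}+q^{i(p-\delta)}}{1-q^{ip}}.
\end{equation}

\begin{example}
Let $S$ consist of the integers congruent to $0$ or $g$ modulo $p$, where $0<g<p$. Both columns of the reduced $K_i$, as well as the reduced $\kk_i$, have sum $(1+q^{ig})(1+q^{i(p-g)})/(1-q^{ip})$. Therefore
\[
\sum_{\la\in\R^S}t^{d(\la)}q^{|\la|}=\sum_{d\ge0}t^dq^{d^2}\frac{(-q^g;q^g)_d\,(-q^{p-g};q^{p-g})_d}{(q^2;q^2)_d\,(q^p;q^p)_d}.
\]
As $p\to\infty$, this becomes, up to conjugation, the formula for two ranks in \cite[Sec.\ 8]{CES}.
\end{example}

Apart from conjugation, different sets never have the same refined generating function.

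\begin{proposition}
If $f_d^S(q)=f_d^{S'}(q)$ for $d=1,2$, then $S'=S$ or $S'=-S$.
\end{proposition}

\begin{proof}
The case $d=1$ determines $\sum_{s\in S}q^{|s|}$. So only the signs remain to be found, for those $i>0$ such that exactly one of $\pm i$ lies in $S$. Call these $i$ single. If there are any, let $i_0$ be the least one, and assume that it has the same sign in $S$ and $S'$.

The case $d=2$ determines $\sum_{s,s'\in S}q^{|s-s'|+2|s'|}$. The only part of this sum that depends on the signs comes from pairs of single values $i<j$. Such a pair contributes $q^{i+j}+q^{3j-i}$ if the signs agree, and $q^{3i+j}+q^{i+3j}$ otherwise. If $j$ were the least single value with different signs in $S$ and $S'$, the coefficients of $q^{i_0+j}$ would differ.
\end{proof}

\section{Partitions with ranks in an arithmetic progression}\label{sec:AP}

\subsection{Refined enumeration of partitions inside a rectangle}

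\begin{proof}[Proof of Theorem~\ref{thm:AP}]
Suppose that $\alpha_i-\beta_i\equiv u\pmod a$ for $1\le i\le d$. Let $e,e'\in[0,a)$ be the residues of $\alpha_d$ and $\beta_d$. For $i<d$, the differences $\alpha_i-\alpha_{i+1}$ and $\beta_i-\beta_{i+1}$ have a common residue $g_i\in[0,a)$. Thus
\[
\alpha_i=a\tilde\alpha_i+e+\sum_{j=i}^{d-1}g_j,\qquad
\beta_i=a\tilde\beta_i+e'+\sum_{j=i}^{d-1}g_j,
\]
where $\tilde\alpha$ and $\tilde\beta$ are weakly decreasing and nonnegative. Conversely, every choice of $\tilde\alpha,\tilde\beta,g,e,e'$ with $e-e'\equiv u\pmod a$ arises exactly once. The area is
\[
d^2+d(e+e')+2\sum_iig_i+a(|\tilde\alpha|+|\tilde\beta|).
\]

Put $\ell=\sum_ig_i$. The ranks lie in $S$ if and only if $u'\le\tilde\alpha_i-\tilde\beta_i\le v'$ for all $i$. The partition fits in the rectangle if and only if $a\tilde\beta_1\le m-d-\ell-e'$ and $a\tilde\alpha_1\le n-d-\ell-e$. Finally, the sum of $q^{2\sum_i ig_i}$ over all $g$ with a given $\ell$ is the coefficient of $w^\ell$ in
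\begin{equation}\label{eq:T}
\frac{(w^aq^{2a};q^{2a})_{d-1}}{(wq^2;q^2)_{d-1}},
\end{equation}
which is $T_{d,\ell}$ by the $q$-binomial theorem.
\end{proof}

\subsection{Removing the bounding box}

Letting $m,n\to\infty$ and using~\eqref{eq:T} at $w=1$, we obtain
\begin{equation}\label{eq:APinf}
f_d^S(q)=q^{d^2}\frac{(q^{2a};q^{2a})_{d-1}}{(q^2;q^2)_{d-1}}\sum_{e,e'}q^{d(e+e')}B_d^{u',v'}(\infty,\infty;q^a).
\end{equation}
If $0\in S$, then $e=e'$, and~\eqref{eq:Binf} gives the following.

\begin{corollary}
If $S=\{u,u+a,\dots,v\}$ contains $0$, then
\[
\sum_{\la\in\R^S}t^{d(\la)}q^{|\la|}=\sum_{d\ge0}t^dq^{d^2}\frac{(q^{2a};q^{2a})_d}{(q^2;q^2)_d}
\sum_{j=-d}^d\frac{(-1)^jq^{((v-u+2a)j^2-(u+v)j)/2}}{(q^a;q^a)_{d+j}(q^a;q^a)_{d-j}}.
\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Put $Q=q^2$ and apply~\eqref{eq:APinf} with $a=2$. The pairs $(e,e')=(1,0)$ and $(0,1)$ give the intervals $[1-r,M-r-2]$ and $[2-r,M-r-1]$. Both satisfy the hypotheses of Lemma~\ref{lem:interval}, with $L=M-1$. Since $(-Q;Q)_{d-1}=\frac12(-1;Q)_d$, equation~\eqref{eq:Binf} yields
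\[
\sum_{\la\in\R^S}q^{|\la|}=\sum_{j\in\Z}(-1)^jQ^{((M-1)j^2-(M-2r+1)j)/2}\,\frac{1+Q^j}{2}
\sum_{d\ge|j|}\frac{(-1;Q)_d\,Q^{d(d+1)/2}}{(Q;Q)_{d+j}(Q;Q)_{d-j}},
\]
where the term $d=0$ accounts for the empty partition.

The inner sum is evaluated as in Bailey's lemma. We use the summation \cite[(II.5)]{GR}
\[
\sum_{i\ge0}\frac{(b;Q)_i\,Q^{i(i-1)/2}(-c/b)^i}{(Q;Q)_i(c;Q)_i}=\frac{(c/b;Q)_\infty}{(c;Q)_\infty}
\]
with $d=|j|+i$, $b=-Q^{|j|}$ and $c=Q^{2|j|+1}$. It shows that the inner sum equals
\[
\frac{2Q^{j(j+1)/2}}{1+Q^j}\cdot\frac{(-Q;Q)_\infty}{(Q;Q)_\infty},
\]
an expression that is even in $j$. By Jacobi's triple product identity,
\begin{align*}
\sum_{\la\in\R^S}q^{|\la|}&=\frac{(-Q;Q)_\infty}{(Q;Q)_\infty}\sum_{j\in\Z}(-1)^jQ^{Mj(j-1)/2+rj}\\
&=\frac{(-Q;Q)_\infty}{(Q;Q)_\infty}\,(Q^r;Q^M)_\infty(Q^{M-r};Q^M)_\infty(Q^M;Q^M)_\infty .\qedhere
\end{align*}
\end{proof}

\begin{example}\label{ex:13}
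For $r=1$ and $M=4$, the product is $(Q^4;Q^4)_\infty/(Q;Q)_\infty$. So the partitions of $2N$ with all ranks in $\{1,3\}$ are equinumerous with the partitions of $N$ with no part divisible by $4$. This case is an instance of Lebesgue's identity.
\end{example}

\section{Asymptotic enumeration}\label{sec:asymptotics}

Throughout this section, $S$ is nonempty. We use the Schur test: if $K$ is a symmetric nonnegative matrix and $K\mathbf u\le c\,\mathbf u$ for a positive vector $\mathbf u$, then $\|K\|\le c$. It shows that $\rho$ is continuous and that $1\le\rho(\tau)\le\coth(\tau/2)$. Also, $\rho$ is nonincreasing, because the entries of the matrix are.

It follows that $\varphi$ is integrable near $0$, that it decreases from $+\infty$ to $-\infty$, and that $\varphi(\tau)+2\tau$ is decreasing. Since $\varphi(\tau)\le-2\log(e^\tau-1)$, its zero satisfies $\xi\le\log2<1$. Put $\Phi(\tau)=\int_0^\tau\varphi$. Then, for $\eps>0$ and $\tau=d\eps$,
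\begin{equation}\label{eq:concave}
\sum_{i=1}^d\varphi(i\eps)\le\frac{\Phi(\tau)}{\eps}\le\frac{A-(\tau-\xi)^2}{\eps}.
\end{equation}
Note that $A_S=\int_0^\infty\max(\varphi,0)$ is monotone in $S$ and invariant under translations of $S$.

\subsection{Finite and periodic sets}

Let $S$ be finite or periodic, and let $k$ be the size of the matrix $K(\tau)$. In the periodic case, the Perron vector of $K(\tau)$ extends to a positive periodic eigenvector of the infinite matrix. The Schur test, together with truncations of this vector, shows that the Perron eigenvalue is $\rho(\tau)$, as stated in the introduction. Doubling $p$ does not change $C\sqrt p$, so we assume that $p$ is even.

Put $(\nu,\gamma)=(0,1)$ if $S$ is finite, and $(\nu,\gamma)=(1,2/p)$ if $S$ is periodic. By~\eqref{eq:kbar}, the matrix $\tau^\nu K(\tau)$ is analytic and symmetric with positive entries on $[0,1]$, and it equals $\gamma\one\one^T$ at $\tau=0$. By the Perron--Frobenius theorem, $\tau^\nu\rho(\tau)$ and $\vv(\tau)$ are smooth on $[0,1]$, with values $\gamma k$ and $\one/\sqrt k$ at $0$. Moreover, there is $\eta>0$ such that
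\[
P(\tau)=K(\tau)/\rho(\tau)
\]
has norm at most $1-\eta$ on $\vv(\tau)^\perp$ for all $\tau\in[0,1]$.

Write $P_i=P(i\eps)$ and $\tau=d\eps$. Theorem~\ref{thm:general}(a) gives
\begin{equation}\label{eq:fd}
f_d^S(e^{-\eps})=\exp\Bigl(\tau+\sum_{i=1}^d\varphi(i\eps)\Bigr)\;\one^TP_1\cdots P_{d-1}\frac{\kk(\tau)}{\rho(\tau)}.
\end{equation}
Every entry of $\kk(\tau)$ is at most the common diagonal entry of $K(\tau)$, and hence at most $\rho(\tau)$. Since $\|P_i\|=1$, we get
\begin{equation}\label{eq:bound}
f_d^S(e^{-\eps})\le k\exp\Bigl(\tau+\sum_{i=1}^d\varphi(i\eps)\Bigr)\le k\exp\Bigl(\tau+\frac{A-(\tau-\xi)^2}{\eps}\Bigr).
\end{equation}
Consequently, for $\eps\le1$ and any $\zeta>0$,
\begin{equation}\label{eq:tail}
\sum_{d:\ |d\eps-\xi|>\zeta}f_d^S(e^{-\eps})=O\bigl(\eps^{-1}e^{A/\eps-\zeta^2/(2\eps)}\bigr).
\end{equation}

The next lemma says that the matrix product follows the Perron vector. Slowly varying transfer matrices were used in a similar spirit by Kane and Rhoades~\cite{KR}, for partitions without sequences.

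\begin{lemma}\label{lem:follow}
Uniformly for $i\eps\le1$, we have $P_i\cdots P_1\one=\sqrt k\,\vv(i\eps)+O(\eps)$.
\end{lemma}

\begin{proof}
Let $\vv_i=\vv(i\eps)$ and $\ww_i=P_i\cdots P_1\vv_0$, so that $\|\ww_i\|\le1$. Write $\ww_i=a_i\vv_i+\mathbf g_i$ with $\mathbf g_i\perp\vv_i$. Then $a_0=1$ and $\mathbf g_0=0$. Since $\|\vv_i-\vv_{i-1}\|=O(\eps)$, we have $\|\mathbf g_i\|\le(1-\eta)\|\mathbf g_{i-1}\|+O(\eps)$, and so $\|\mathbf g_i\|=O(\eps)$. Next,
\[
a_i=\ww_{i-1}\cdot\vv_i=a_{i-1}\bigl(1-\tfrac12\|\vv_i-\vv_{i-1}\|^2\bigr)+\mathbf g_{i-1}\cdot(\vv_i-\vv_{i-1})=a_{i-1}+O(\eps^2).
\]
There are at most $1/\eps$ steps, so $a_i=1+O(\eps)$.
\end{proof}

\begin{lemma}\label{lem:real}
Let $F(q)=\sum_{\la\in\R^S}q^{|\la|}$. As $\eps\to0^+$,
\[
F(e^{-\eps})\sim C\sqrt{2/\gamma}\,\Bigl(\frac{\eps}{2\pi}\Bigr)^{\nu/2}e^{A/\eps}.
\]
If $\omega=1$, then also $F(-e^{-\eps})=o(F(e^{-\eps}))$.
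\end{lemma}

\begin{proof}
By~\eqref{eq:tail}, we need only consider those $d$ for which $\tau=d\eps$ lies in the window $|\tau-\xi|\le\eps^{2/5}$. Write $\varphi(\tau)=-(1+\nu)\log\tau+\psi(\tau)$, where $\psi$ is smooth on $[0,1]$ and $e^{\psi(0)}=\gamma k/2$. Stirling's formula for the first term and the trapezoid rule for $\psi$ give, uniformly in the window,
\[
\sum_{i=1}^d\varphi(i\eps)=\frac{\Phi(\tau)}\eps+\frac{\varphi(\tau)}2-\frac12\log\frac{\gamma k}{2}+\frac{1+\nu}2\log\frac\eps{2\pi}+o(1).
\]
Here $\varphi(\tau)=o(1)$ and $\Phi(\tau)=A-\frac12|\varphi'(\xi)|(\tau-\xi)^2+O(\eps^{6/5})$, with $\varphi'(\xi)\le-2$. The matrices $P_i$ are symmetric, so~\eqref{eq:fd} and Lemma~\ref{lem:follow} give, uniformly in the window,
\begin{equation}\label{eq:gauss}
f_d^S(e^{-\eps})\sim\sqrt{2/\gamma}\,\Bigl(\frac\eps{2\pi}\Bigr)^{(1+\nu)/2}\,
\frac{e^\xi\,\vv(\xi)\cdot\kk(\xi)}{\rho(\xi)}\,
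\exp\Bigl(\frac A\eps-\frac{|\varphi'(\xi)|(\tau-\xi)^2}{2\eps}\Bigr).
\end{equation}
The sum over $d$ of the Gaussian factor is asymptotic to $\sqrt{2\pi/(\eps|\varphi'(\xi)|)}$. This proves the first claim.

For the second claim, we may again restrict to the window. If all elements of $S$ are even, then $f_d^S(-q)=(-1)^df_d^S(q)$ by Lemma~\ref{lem:basis}. An alternating sum of a unimodal sequence is bounded by its largest term, so the claim follows from~\eqref{eq:gauss}.

If $S$ contains both parities, let $J$ be the diagonal matrix with entries $(-1)^{s+1}$. By Lemma~\ref{lem:basis}, $f^S_d(-e^{-\eps})$ is given by~\eqref{eq:fd} with $P_1\cdots P_{d-1}$ replaced by $JP_1JP_2\cdots JP_{d-1}J$. The matrix $P(\tau)$ preserves the norm only of multiples of $\vv(\tau)$, and $J\vv(\tau)\ne\pm\vv(\tau)$. Hence $\|P(\tau)JP(\tau)\|<1$ on $[0,1]$. By compactness, there is $\eta'>0$ such that $\|P_iJP_{i+1}\|\le1-\eta'$ whenever $\eps$ is small and $(i+1)\eps\le1$. The bound~\eqref{eq:bound} therefore gains a factor $(1-\eta')^{\lfloor(d-1)/2\rfloor}$, which is exponentially small in $1/\eps$.
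\end{proof}

We pass to coefficients through a local limit theorem, in the manner of B\'aez-Duarte~\cite{BD}.

\begin{proof}[Proof of Theorem~\ref{thm:HR}]
Let $N\to\infty$ in a fixed parity class, which is the even class if $\omega=2$. Let $G(q)$ be the part of $F(q)$ whose exponents have this parity. By Lemma~\ref{lem:real}, $G(e^{-\eps})\sim\frac\omega2F(e^{-\eps})$.

Put $\eps=\sqrt{A/N}$ and $\sigma^2=2A/\eps^3$. Let $X$ be the random variable that takes each value $n\equiv N\pmod2$ with probability $|\R^S(n)|e^{-n\eps}/G(e^{-\eps})$. For fixed real $w$, Lemma~\ref{lem:real} gives
\[
\mathbb E\,e^{w(X-N)/\sigma}=e^{-wN/\sigma}\,\frac{G(e^{-\eps+w/\sigma})}{G(e^{-\eps})}\longrightarrow e^{w^2/2}.
\]
Thus $(X-N)/\sigma$ converges in distribution to a standard normal variable.

Next we bound the characteristic function. By Theorem~\ref{thm:general}(a), $G(q)=\sum_dG_d(q)/(q^2;q^2)_d$, where each $G_d$ has nonnegative coefficients. Let $q=e^{-\eps+\mathrm i\theta}$ with $|\theta|\le\pi/2$, and let $D=\lfloor\xi/(2\eps)\rfloor$. We have
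\[
\frac{1-|q|^{2l}}{|1-q^{2l}|}=\Bigl(1+\frac{\sin^2l\theta}{\sinh^2l\eps}\Bigr)^{-1/2}.
\]
This is at most $1$ for all $l\ge1$, and at most $e^{-(\sin^2l\theta)/4}$ for $l\le D$.

In what follows, $c$ denotes positive constants that depend only on $S$. If $|\theta|\le\pi/D$, the terms with $l\le D/2$ show that $\sum_{l\le D}\sin^2l\theta\ge cD^3\theta^2$. Otherwise, this sum is at least $D/2-1/(2|\sin\theta|)\ge D/4$. These estimates bound the terms of $G(q)$ with $d\ge D$. By~\eqref{eq:tail}, the terms with $d<D$ make up a fraction $O(e^{-c/\eps})$ of $G(e^{-\eps})$. Hence
\[
|\mathbb E\,e^{\mathrm i\theta X}|\le e^{-c\sigma^2\theta^2}+O(e^{-c/\eps})\qquad(|\theta|\le\pi/2).
\]

Since $X-N$ is even, Fourier inversion and dominated convergence give
\[
\sigma\Pr(X=N)=\frac1\pi\int_{-\pi\sigma/2}^{\pi\sigma/2}\mathbb E\,e^{\mathrm iw(X-N)/\sigma}\,dw\longrightarrow\frac2{\sqrt{2\pi}}.
\]
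Therefore $|\R^S(N)|\sim\omega\,e^{N\eps}F(e^{-\eps})/(\sigma\sqrt{2\pi})$. Substituting Lemma~\ref{lem:real} gives the two stated formulas.
\end{proof}

\begin{example}
For $S=\{0,2\}$ we have $\rho(\tau)=1+e^{-2\tau}$, $e^{-2\xi}=\sqrt2-1$ and $\varphi'(\xi)=-4$. Translation invariance, Example~\ref{ex:13} and Lemma~\ref{lem:real} give $A=\pi^2/16$. Hence
\[
|\R^{\{0,2\}}(N)|\sim\frac{\sqrt{1+\sqrt2}}{8N^{3/4}}\;e^{\pi\sqrt N/2}.
\]
\end{example}

\subsection{Arbitrary sets}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $S_L=S\cap[-L,L]$. As $L\to\infty$, the function $\rho_{S_L}$ increases pointwise to $\rho_S$. So $A_{S_L}\to A_S$ by monotone convergence. For large $L$, the sets $S_L$ and $S$ have the same value of $\omega$. Applying Theorem~\ref{thm:HR} to $S_L$ and letting $L\to\infty$ gives
\[
\log|\R^S(N)|\ge2\sqrt{A_SN}-o(\sqrt N).
\]

For the upper bound, note that a partition of $N$ has its ranks in $[-N,N]$ and has $d\le\sqrt N$. Put $\eps=\sqrt{A_S/N}$. Apply the first inequality in~\eqref{eq:bound} to $S_N$, then $\varphi_{S_N}\le\varphi_S$, and then~\eqref{eq:concave} for $S$. It follows that the number of $\la\in\R^S(N)$ with $d(\la)=d$ is at most
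\[
e^{N\eps}f_d^{S_N}(e^{-\eps})\le(2N+1)\,e^{\sqrt{A_S}}\exp\Bigl(2\sqrt{A_SN}-\frac{(d\eps-\xi)^2}{\eps}\Bigr).
\]
Summing over $d\le\sqrt N$ gives the upper bound. For fixed $\zeta>0$, comparison with the lower bound shows that the partitions with $|d\eps-\xi|>\zeta$ form a vanishing fraction of $\R^S(N)$. This is the claim about the Durfee square.
\end{proof}

The intervals in Theorem~\ref{thm:AB} are extremal for the growth constant.

\begin{corollary}\label{cor:extremal}
\begin{enumerate}[(a)]
\item If $|S|=k$, then $A_S\le\frac{\pi^2}{6}\cdot\frac{k}{k+3}$, with equality if and only if $S$ is an interval.
\item We have $A_S\le\pi^2/6$, with equality if and only if $S$ contains arbitrarily long intervals.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:AB} with $r=1$ and $M=k+3$, the series $F$ for $S=[1,k]$ generates the partitions with parts in $k$ residue classes modulo $k+3$. So $\eps\log F(e^{-\eps})\to\frac{\pi^2}6\cdot\frac k{k+3}$, and Lemma~\ref{lem:real} gives the value of $A_S$ for intervals. For any other set of size $k$, the entries of $K(\tau)$ are at most those for an interval, and some are smaller. Hence $\rho(\tau)$ is strictly smaller for all $\tau>0$. This proves (a).

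For (b), we have $A_S\le A_\Z=-2\int_0^{\log2}\log(e^\tau-1)\,d\tau=\pi^2/6$. By (a), equality holds if $S$ contains arbitrarily long intervals. If $S$ does not contain $L+1$ consecutive integers, every row sum of the matrix is at most $\coth(\tau/2)-e^{-L\tau}$. The Schur test then gives $\rho_S<\rho_\Z$, and so $A_S<A_\Z$.
\end{proof}

\begin{proposition}\label{prop:sharp}
For every function $g(N)=o(\sqrt N)$, there is a set $S$ with $\omega=1$ such that $\log|\R^S(N)|<2\sqrt{A_SN}-g(N)$ for infinitely many $N$.
\end{proposition}

\begin{proof}
We take $S=I_1\cup I_2\cup\cdots$, where $I_j$ is an interval of $j+1$ positive integers, so that $A_S=\pi^2/6$. Once $I_1,\dots,I_j$ are chosen, their union $U$ has $A_U<\pi^2/6$. By Theorem~\ref{thm:HR}, there is $N_j>j$ with $\log|\R^U(N_j)|<2\sqrt{\pi^2N_j/6}-g(N_j)$. Place all later intervals to the right of $N_j$. Then $\R^S(N_j)=\R^U(N_j)$.
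\end{proof}

\section{Other questions on ranks}\label{sec:final}

For a general set, the exact answer in Theorem~\ref{thm:general} is a matrix product, or a sum over rank vectors. Inside a rectangle, we have reduced it to a bounded number of $q$-binomial sums only for arithmetic progressions.

We have not determined all pairs $(S,T)$ such that $|\R^S(N)|=|\P^T(N)|$ for every $N$. Example~\ref{ex:13} shows that $S$ need not be an interval. Theorem~\ref{thm:growth} gives a necessary condition: if $T$ is a union of residue classes, its density must be $6A_S/\pi^2$.

Finally, we have not extended the bijection of~\cite{CES} to a direct bijective proof of Theorem~\ref{thm:AB} for finite $M$. The case $M=5$ would be a direct bijective proof of the Rogers--Ramanujan identities.

\end{document}
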